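\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cy}{\mathrm{cy}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
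\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Topological Cyclic Homology of Twisted Group Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For every group $G$ acting on a connective ring spectrum $A$, we give formulas for the fixed points $\THH(A^\tau[G])^{C_{p^r}}$ and for the $p$-adic topological cyclic homology of the twisted group algebra $A^\tau[G]$. The terms are sums, over conjugacy classes, of homotopy orbits of $\TR$ with coefficients. We also show that the formula for $\TC$ requires both the connectivity and the $p$-completion.
\end{abstract}

\section{Introduction}

Let a discrete group $G$ act on a ring $A$, or more generally on a connective ring spectrum, and let $A^\tau[G]$ be the twisted group algebra, in which $ag\cdot bh=ag(b)\cdot gh$. Write $\THH^g(A)$ for topological Hochschild homology with coefficients in the bimodule $Ag$. Extending a theorem of Hesselholt and Madsen \cite[Thm.~7.1]{hm}, Vera \cite[Thm.~1.1]{vera} obtained an equivalence
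\begin{equation}\label{eq:vera}
\THH(A^\tau[G])\simeq\bigoplus_{\langle g\rangle}\THH^g(A)_{hC_G(g)},
\end{equation}
where $\langle g\rangle$ runs through the conjugacy classes and $C_G(g)$ is the centralizer. This describes the underlying spectrum. Algebraic $K$-theory calls for the fixed points of the circle action and for topological cyclic homology, and Vera points out that the fixed points are hard to reach. We compute both here.

Fix a prime $p$. Our formulas involve the $p$-typical spectra $\TR^r(A;g)$ with coefficients in $Ag$, for $1\leq r\leq\infty$, which we construct in \S\S\ref{sec:cyc}--\ref{sec:fibers}. One has $\TR^1(A;g)=\THH^g(A)$, and $\TR^r(A;g)=\TR^r(A)$ if the action is trivial. Set
$$M^r=\bigoplus_{\langle g\rangle}\TR^r(A;g)_{hC_G(g)},\qquad U^r=\bigoplus_{\langle g\rangle}\TR^r(A;g^p)_{hC_G(g)},$$
and omit the superscript when $r=\infty$. The circle group $\T$ acts on these spectra, and they are related by maps
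$$V\colon (U^r)_{hC_p}\ra M^{r+1},\qquad \psi\colon U^r\ra M^r,\qquad F\colon M\ra M.$$
Here $V$ comes from the Verschiebung $\TR^r(A;g^p)_{hC_p}\to\TR^{r+1}(A;g)$, and $\psi$ from the inclusions $C_G(g)\subset C_G(g^p)$. The map $F$ is the Frobenius $\TR(A;g)\to\TR(A;g^p)$ followed by $\psi$.

\begin{thm}\label{main}
Let $G$ be any group acting on a connective ring spectrum $A$. After $p$-completion there is a natural fiber sequence
$$\TC(A^\tau[G])\ra\Sigma\cofib\big(U_{h\T}\xto{V-\psi}M_{h\T}\big)\ra\cofib\big(M\xto{1-F}M\big),$$
whose second map is induced by the circle transfer $\Sigma M_{h\T}\to M$.
\end{thm}

The fixed points are given by a formula that needs no completion. Its case $r=0$ is \eqref{eq:vera}.

\begin{thm}\label{fixed}
In the same situation there is, for every $r\geq0$, a natural cofiber sequence of spectra with $\T$-action
$$\bigoplus_{j=1}^{r}(U^{r+1-j})_{hC_{p^j}}\xto{V-\psi}\bigoplus_{j=0}^{r}(M^{r+1-j})_{hC_{p^j}}\ra\THH(A^\tau[G])^{C_{p^r}}.$$
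The $j$-th summand on the left is mapped by $V$ to the summand $j-1$ and by $\psi$ to the summand $j$.
\end{thm}

We deduce both theorems from a statement that involves no representatives of conjugacy classes. Let $G$ now be any $\mathbb{E}_1$-group in spaces. A \emph{$G$-graded ring spectrum} is a lax monoidal functor $\cA\colon G\to\Sp$. Its total ring is $\bar\cA=\colim_G\cA$, and we put $A=\cA_1$. It is \emph{strongly graded} if all the products $\cA_x\otimes_A\cA_y\to\cA_{xy}$ are equivalences. Twisted group algebras are the total rings with $\cA_g=Ag$. Crossed products with cocycles and Thom spectra of loop maps are further examples. The cyclic bar construction $N^\cy(G)$ is the free loop space of $BG$, and we write $f_!$ for the Thom spectrum, that is the colimit, of a parametrized spectrum over it.

\begin{thm}\label{canonical}
Let $\cA$ be a $G$-graded ring spectrum.
\begin{itemize}
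\item[(1)] There is a parametrized cyclotomic spectrum $E(\cA)$ over $N^\cy(G)$, in the sense of Definition~\ref{def:cyc}, and a canonical equivalence of cyclotomic spectra $f_!E(\cA)\to\THH(\bar\cA)$.
\item[(2)] If $\cA$ is strongly graded, the fiber of $E(\cA)$ at $g\in G$ is $\THH(A;\cA_g)$.
\item[(3)] If the fibers of $E(\cA)$ are uniformly bounded below, the sequences of Theorems~\ref{main} and~\ref{fixed} hold for $\bar\cA$, with
$$M^r=\colim_{\gamma\in N^\cy(G)}\TR^r(E(\cA))(\gamma),\qquad U^r=\colim_{\gamma\in N^\cy(G)}\TR^r(E(\cA))(\gamma^p).$$
\end{itemize}
\end{thm}

In \S\ref{sec:cases} we simplify Theorem~\ref{main} for finite groups and for torsion-free hyperbolic groups. One would like the theorem to hold for all ring spectra and without completion. Proposition~\ref{sharp} shows that both extensions are false.

Theorem~\ref{main} extends to arbitrary twisted coefficients the formula of B\"okstedt, Hsiang and Madsen \cite{bhm} for $\TC(\mathbb{S}[G])$. For other coefficients with trivial action, L\"uck, Reich, Rognes and Varisco \cite{lrrv} showed that $\TC(A[G];p)$ is assembled from the cyclic subgroups when $G$ is finite. After $p$-completion this holds for all groups; see Moselle \cite{moselle}, and compare the continuity theorem of \cite{cmm}. These results take the values on cyclic groups as input. Hesselholt and Nikolaus \cite[\S1.4]{hn} describe $\TC(A[C_p])$ up to a boundary map, and Kirstein and Kremer \cite{kk} split $\TC(A^\tau[\Z])$ into an assembly term and two Nil-terms. To our knowledge Theorem~\ref{main} is new for general $A$ even when the action is trivial. The non-equivariant content of Theorem~\ref{canonical}(1) and (2) is not new. It is Vera's for twisted group algebras, and Carmeli, Cnossen, Ramzi and Yanovski \cite{ccry} prove formulas of this kind for colimits of categories over any space.

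The proof builds on the following ideas. $\TR$ with coefficients is due to Lindenstrauss and McCarthy \cite{lm}, and we follow the description of it by Krause, McCandless and Nikolaus \cite{kmn}. The presentation of a cyclotomic spectrum as the cofiber of $V$ is due to Antieau and Nikolaus \cite{an}. The Frobenius of \S\ref{sec:def} is modelled on the graded one of \cite{ammn}, where the presentation of $\THH(\F_p)$ as a cofiber is also used to compute $\TC$. Our main step, Proposition~\ref{key}, generalizes \cite[Prop.~IV.3.4]{ns}. It computes $\TC$ from any such presentation, complete for $V$ or not, and can therefore be applied to a colimit over the free loop space.

We use the following conventions. We work with $\infty$-categories, so all limits and colimits are homotopy limits and colimits. A $\T$-spectrum is a functor $B\T\to\Sp$, and we identify $\T/C_{p^j}$ with $\T$. A cyclotomic spectrum is a $\T$-spectrum $Y$ with a $\T$-map $\varphi\colon Y\to Y^{tC_p}$. We put
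$$\TC(Y)=\fib\big(\can-\varphi^{h\T}\colon Y^{h\T}\ra(Y^{tC_p})^{h\T}\big).$$
For bounded below $Y$ this agrees after $p$-completion with $\TC(Y;p)=\fib(1-F\colon\TR(Y)\to\TR(Y))$ \cite[\S II.4]{ns}. The comparison with B\"okstedt's model of $\THH$ is \cite[Thm.~III.6.1]{ns}. A family of spectra is called \emph{bounded below} if one bound serves for all its members.

\section{Parametrized Spectra with a Circle Action}\label{sec:param}

Let $X$ be a $\T$-space, and let $f\colon B=X_{h\T}\to B\T$ be the projection. A \emph{parametrized spectrum over $X$} will mean a functor $E\colon B\to\Sp$, so that equivariance is built in. We write $E(x)$ for its fiber at $x\in X$. The left Kan extension $f_!E$ is a $\T$-spectrum with underlying spectrum $\colim_XE$, and $f_!$ is left adjoint to the pullback $f^*$.

Let $\rho\colon B\T\to B\T$ be induced by the $p$-th power map, and form the pullback
$$\xymatrix{B'\ar[r]^{q}\ar[d]_{f'}&B\ar[d]^{f}\\ B\T\ar[r]^{\rho}&B\T.}$$
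The fibers of $q$ are $BC_p$. Moreover $B'=X'_{h\T}$, where $X'$ is $X$ with $\T$ acting through the $p$-th power map.

\begin{defn}
A \emph{Frobenius lift} on $X$ is a $\T$-map $\psi\colon X'\to X$, or equivalently a map $s\colon B'\to B$ with a homotopy $fs\simeq f'$. Given one, we put
$$\Psi_hE=q_!s^*E,\qquad\Psi^hE=q_*s^*E,\qquad\Psi^tE=\cofib(\Nm\colon\Psi_hE\to\Psi^hE).$$
\end{defn}

The fibers of these at $x$ are $E(\psi x)_{hC_p}$, $E(\psi x)^{hC_p}$ and $E(\psi x)^{tC_p}$. When $X$ is a point, we recover the usual three endofunctors of $\T$-spectra.

We will use two standard facts. The first is the Tate orbit lemma \cite[Lemma~I.2.1]{ns}: if $N$ is a bounded below spectrum with $C_{p^2}$-action, then $(N_{hC_p})^{t(C_{p^2}/C_p)}=0$. The second is that a colimit over a space of finite type commutes with limits of bounded below towers. This holds because the colimit over a skeleton is finite and approximates the whole colimit uniformly.

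\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] If $E$ is bounded below, then $\Psi^t\Psi_hE=0$.
\item[(2)] The functors $\Psi_h$, $\Psi^h$, $\Psi^t$ commute with limits of bounded below towers.
\item[(3)] These functors and the norm commute with pullback along maps of $\T$-spaces with Frobenius lift, in particular with $f^*$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B''$ be the pullback of $q$ along $s$. Since $fs\simeq f'$, the composite $B''\to B'\to B$ is the pullback of $\rho\circ\rho$ along $f$, and its fibers are $BC_{p^2}$. By base change, $(\Psi^t\Psi_hE)(x)$ is therefore $(N_{hC_p})^{t(C_{p^2}/C_p)}$ for an action of $C_{p^2}$ on $N=E(\psi^2x)$. This proves (1). Part (2) holds because $BC_p$ has finite type, and (3) is base change along $q$.
\end{proof}

Apply the three functors to the unit $E\to f^*f_!E$, use Lemma~\ref{basic}(3), and take adjoints. This gives a natural map of cofiber sequences
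\begin{equation}\label{eq:kappa}
\vcenter{\xymatrix{f_!\Psi_hE\ar[r]\ar[d]^{\kappa}&f_!\Psi^hE\ar[r]\ar[d]^{\kappa}&f_!\Psi^tE\ar[d]^{\kappa}\\
(f_!E)_{hC_p}\ar[r]^{\Nm}&(f_!E)^{hC_p}\ar[r]&(f_!E)^{tC_p}.}}
\end{equation}
Its left column can be made explicit. The $\T$-spectrum $U(E)=f'_!s^*E$ has underlying spectrum $\colim_{x\in X}E(\psi x)$, and the counit $s_!s^*E\to E$ induces a $\T$-map $\psi\colon U(E)\to f_!E$. From $fq\simeq\rho f'$ we get
$$f_!\Psi_hE\simeq U(E)_{hC_p},$$
and under this equivalence the left column of \eqref{eq:kappa} is $\psi_{hC_p}$.

\section{Parametrized Cyclotomic Spectra}\label{sec:cyc}

In this section $X$ is any $\T$-space with a Frobenius lift.

\begin{defn}\label{def:cyc}
A \emph{parametrized cyclotomic spectrum} over $X$ is a parametrized spectrum $E$ together with a map $\varphi\colon E\to\Psi^tE$.
\end{defn}

The Thom spectrum $f_!E$ is then cyclotomic, with Frobenius $\kappa\circ f_!\varphi$. By the definition of $\kappa$, the adjunction $(f_!,f^*)$ lifts to one between parametrized cyclotomic spectra and cyclotomic spectra.

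We define parametrized spectra $\TR^r=\TR^r(E)$ with maps $\pi\colon\TR^r\to E$. Let $\TR^1=E$ and $\pi=\id$. For $r\geq1$, let $\TR^{r+1}$ be the pullback
$$\xymatrix{\TR^{r+1}\ar[rr]^{\pi}\ar[d]_{F}&&E\ar[d]^{\varphi}\\
\Psi^h\TR^r\ar[r]&\Psi^t\TR^r\ar[r]^{\Psi^t\pi}&\Psi^tE.}$$
The restriction maps $R\colon\TR^{r+1}\to\TR^r$ over $E$ are defined inductively: the first is $\pi$, and the next ones are induced by $\Psi^hR$. We put $\TR=\TR^\infty=\lim_R\TR^r$ and $\TR^0=0$. These constructions commute with pullback, by Lemma~\ref{basic}(3). If $X$ is a point and $Y$ is a bounded below genuine cyclotomic spectrum, then $\TR^{r+1}(Y)$ is the iterated pullback which computes $Y^{C_{p^r}}$ \cite[Cor.~II.4.7]{ns}.

\begin{prop}\label{tr}
Let $E$ be bounded below. For $1\leq r\leq\infty$, the parametrized spectrum $\TR^r$ is bounded below and $\Psi^t\pi\colon\Psi^t\TR^r\to\Psi^tE$ is an equivalence. There is a map of cofiber sequences, natural in $E$ and compatible with $R$,
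$$\xymatrix{\Psi_h\TR^r\ar[r]^{V}\ar@{=}[d]&\TR^{r+1}\ar[r]^{\pi}\ar[d]^{F}&E\ar[d]^{\varphi}\\
\Psi_h\TR^r\ar[r]^{\Nm}&\Psi^h\TR^r\ar[r]&\Psi^tE.}$$
\end{prop}

\begin{proof}
Let $E$ be $n$-connective. Suppose that $\TR^r$ is $n$-connective and that $\Psi^t\pi$ is an equivalence on it, as is the case for $r=1$. Then the lower row is a cofiber sequence. The right square is a pullback by definition, so we obtain the upper row. It shows that $\TR^{r+1}$ is $n$-connective. By Lemma~\ref{basic}(1), it also shows that $\Psi^t\pi$ is an equivalence on $\TR^{r+1}$. This completes the induction. The case $r=\infty$ follows by passing to the limit, using Lemma~\ref{basic}(2).
\end{proof}

For the rest of the section, let $E$ be bounded below and put
$$Y=f_!E,\qquad M^r=f_!\TR^r,\qquad U^r=U(\TR^r).$$
We have $\T$-maps $\psi\colon U^r\to M^r$ and $V\colon(U^r)_{hC_p}\to M^{r+1}$, and the cofiber of $V$ is $Y$. We also write $F$ for $\kappa\circ f_!F\colon M\to M^{hC_p}$, and for its composite with $M^{hC_p}\to M$.

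\begin{prop}\label{zigzag}
The $\T$-spectrum $\TR^{r+1}(Y)$ is the colimit of the diagram
$$M^{r+1}\xleftarrow{V}(U^r)_{hC_p}\xto{\psi}(M^r)_{hC_p}\xleftarrow{V}(U^{r-1})_{hC_{p^2}}\xto{\psi}\cdots\xto{\psi}(M^1)_{hC_{p^r}}.$$
\end{prop}

\begin{proof}
The unit $E\to f^*Y$ induces maps $\TR^r(E)\to f^*\TR^r(Y)$, with adjoints $a\colon M^r\to\TR^r(Y)$. By the naturality in Proposition~\ref{tr}, they fit into a map of cofiber sequences
$$\xymatrix{(U^r)_{hC_p}\ar[r]^{V}\ar[d]_{(a\psi)_{hC_p}}&M^{r+1}\ar[r]\ar[d]^{a}&Y\ar@{=}[d]\\
\TR^r(Y)_{hC_p}\ar[r]^{V}&\TR^{r+1}(Y)\ar[r]&Y.}$$
So the left square is a pushout. The claim, together with the assertion that $a$ is the canonical map from the first term, now follows by induction from $M^1=Y$.
\end{proof}

The limit of these colimits is not itself a colimit over $X$ in general. We therefore approach $\TC$ by a different route.

\begin{prop}\label{key}
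Let $M$ and $U$ be any bounded below $\T$-spectra, and let
$$\xymatrix{U_{hC_p}\ar[r]^{V}\ar[d]_{\psi_{hC_p}}&M\ar[d]^{F}\\ M_{hC_p}\ar[r]^{\Nm}&M^{hC_p}}$$
be a commutative square of $\T$-spectra, where $\psi\colon U\to M$ is a $\T$-map. Let $Y$ be the cofiber of $V$. Give it the Frobenius $Y\to M^{tC_p}\to Y^{tC_p}$, whose first map is induced by the square. After $p$-completion there is a natural fiber sequence
$$\TC(Y)\ra\Sigma\cofib\big(U_{h\T}\xto{V-\psi}M_{h\T}\big)\ra\cofib\big(M\xto{1-F}M\big),$$
in which the second map is induced by the circle transfer.
\end{prop}

\begin{proof}
For a $\T$-spectrum $N$, put $D(N)=(N_{hC_p})^{h\T}$. The norm for $C_p$ gives a natural cofiber sequence
$$D(N)\xto{n}N^{h\T}\xto{\can}(N^{tC_p})^{h\T}.$$
By the Tate orbit lemma, $M^{tC_p}\to Y^{tC_p}$ is an equivalence, and so is the left vertical map in the naturality square
\begin{equation}\label{eq:nat}
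\vcenter{\xymatrix{D(U_{hC_p})\ar[r]^(.55){D(V)}\ar[d]_{n}^{\simeq}&D(M)\ar[d]^{n}\\ D(U)\ar[r]^{V^{h\T}}&M^{h\T}.}}
\end{equation}
Let $v=D(V)\circ n^{-1}\colon D(U)\to D(M)$, so that $nv\simeq V^{h\T}$. We now have two commutative squares with the same rows:
$$\xymatrix{D(U)\ar[r]^{V^{h\T}}\ar[d]_{v}&M^{h\T}\ar[d]^{\id}&&D(U)\ar[r]^{V^{h\T}}\ar[d]_{D(\psi)}&M^{h\T}\ar[d]^{F^{h\T}}\\
D(M)\ar[r]^{n}&M^{h\T}&&D(M)\ar[r]^{n}&M^{h\T}.}$$
The cofibers of the rows are $Y^{h\T}$ and $(M^{tC_p})^{h\T}\simeq(Y^{tC_p})^{h\T}$. On these cofibers the second square induces $\varphi^{h\T}$, by the definition of $\varphi$.

The first square induces $\can$. Indeed, the map between the cofibers of the rows of \eqref{eq:nat} is $n\colon D(Y)\to Y^{h\T}$. Hence $\can$ is the map from the cofiber of the bottom row of \eqref{eq:nat} to the total cofiber. Since the left column of \eqref{eq:nat} is an equivalence, this is the map $\cofib(nv)\to\cofib(n)$ associated with the composite $nv$, as claimed.

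Regard the two squares as morphisms in the stable category of arrows, and subtract them. The resulting square
$$\xymatrix{D(U)\ar[r]^{V^{h\T}}\ar[d]_{v-D(\psi)}&M^{h\T}\ar[d]^{1-F^{h\T}}\\ D(M)\ar[r]^{n}&M^{h\T}}$$
induces $\can-\varphi^{h\T}$ on the cofibers of its rows. Its total cofiber is thus $\Sigma\TC(Y)$. Computing the total cofiber by columns instead gives a fiber sequence
\begin{equation}\label{eq:columns}
\TC(Y)\ra\cofib(v-D(\psi))\xto{n}\cofib(1-F^{h\T}).
\end{equation}
It remains to identify the two cofibers after $p$-completion.

For bounded below $N$, consider the norm of the residual circle action,
$$\nu\colon\Sigma N_{h\T}\simeq\Sigma(N_{hC_p})_{h\T}\ra D(N).$$
Its cofiber is $(N_{hC_p})^{t\T}$. By \cite[Lemma~II.4.2]{ns}, the $p$-completion of this cofiber is $((N_{hC_p})^{tC_p})^{h\T}$, which vanishes by the Tate orbit lemma. So $\nu$ is a $p$-adic equivalence. By transitivity of norms, $n\nu$ is the norm $\Sigma N_{h\T}\to N^{h\T}$. Applied to $N=U_{hC_p}$, this shows that $\nu$ identifies $v$ with $\Sigma V_{h\T}$. By naturality, $\nu$ identifies $D(\psi)$ with $\Sigma\psi_{h\T}$. This gives the middle term.

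Finally, \cite[Lemma~IV.3.5]{ns} states that if $M$ is $p$-complete and bounded below, with a $\T$-map $F\colon M\to M^{hC_p}$, then the square
$$\xymatrix{M^{h\T}\ar[rr]^{1-F^{h\T}}\ar[d]&&M^{h\T}\ar[d]\\ M\ar[rr]^{1-F}&&M}$$
is a pullback. Applied to the $p$-completion of $M$, this identifies the last term of \eqref{eq:columns}. The composite $\Sigma M_{h\T}\to M^{h\T}\to M$ is the circle transfer.
\end{proof}

For $U=0$ this is the formula of B\"okstedt, Hsiang and Madsen, in the form \cite[Prop.~IV.3.4]{ns}.

\begin{cor}\label{tcparam}
Let $E$ be a bounded below parametrized cyclotomic spectrum over $X$. The fiber sequence of Proposition~\ref{key} holds with $Y=f_!E$, $M=f_!\TR(E)$ and $U=U(\TR(E))$.
\end{cor}

\begin{proof}
Apply $f_!$ to the diagram of Proposition~\ref{tr} with $r=\infty$, and compose with the map \eqref{eq:kappa} for $\TR$. The left half of the result is a square as in Proposition~\ref{key}, and the cofiber of $V$ is $f_!E$. By the naturality of $\kappa$ with respect to $\pi\colon\TR\to E$, the induced map $Y\to M^{tC_p}\to Y^{tC_p}$ is $\kappa\circ f_!\varphi$. This is the Frobenius of $f_!E$.
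\end{proof}

\section{Definition and Structure of the Parametrized Cyclotomic Spectrum $E(\cA)$}\label{sec:def}

We first recall how the Frobenius of $\THH$ is constructed in \cite[\S\S III.2--III.3, App.~B]{ns}. Let $\Lambda$ be the cyclic category and $\Lambda_p$ its $p$-fold cover. There are two functors $q,s\colon\Lambda_p^{\op}\to\Lambda^{\op}$, the quotient by $BC_p$ and the edgewise subdivision. The classifying space of $\Lambda^{\op}$ is $B\T$, the functor $s$ is an equivalence on classifying spaces, and $q$ is the pullback of $\rho$. A ring spectrum $S$ has a cyclic bar construction
$$S^\natural\colon\Lambda^{\op}\ra\Ass^\otimes_{\act}\xto{S}\Sp^\otimes_{\act}\xto{\otimes}\Sp,$$
and $\THH(S)$ is its left Kan extension along $\Lambda^{\op}\to B\T$. The Frobenius is induced by a natural transformation $\Delta\colon S^\natural\to(s^*S^\natural)^{tC_p}$, where the Tate construction is formed along the fibers of $q$.

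The transformation $\Delta$ is the restriction of a universal one. Let $\mathrm{Free}$ be the category of finite free $C_p$-sets, which maps to finite sets by $J\mapsto J/C_p$.
\begin{itemize}
\item[(a)] For a symmetric monoidal $\infty$-category $\mathcal{C}$ there is a natural $BC_p$-equivariant functor
$$\mathrm{Free}\times_{\mathrm{Fin}}\mathcal{C}^\otimes_{\act}\ra(\mathcal{C}^\otimes_{\act})^{BC_p},\qquad(J,(c_i)_{i\in J/C_p})\longmapsto(c_{[j]})_{j\in J}$$
\cite[Prop.~III.3.6]{ns}. Applied to symmetric monoidal envelopes, it gives the same for every $\infty$-operad in place of $\mathcal{C}^\otimes$.
\item[(b)] For $\mathcal{C}=\Sp$, the Tate diagonals $\bigotimes_ic_i\to(\bigotimes_jc_{[j]})^{tC_p}$ form a $BC_p$-equivariant natural transformation of functors on $\mathrm{Free}\times_{\mathrm{Fin}}\Sp^\otimes_{\act}$ \cite[Cor.~III.3.8]{ns}.
\end{itemize}
One obtains $\Delta$ by restricting (b) along $\Lambda_p^{\op}\to\mathrm{Free}\times_{\mathrm{Fin}}\Ass^\otimes_{\act}$ and the operad map $S$.

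We repeat this with the grading retained. The group $G$ is encoded by a left fibration of $\infty$-operads $G^\otimes\to\Ass^\otimes$, and a graded ring spectrum is an operad map $\cA\colon G^\otimes\to\Sp^\otimes$. Put
$$\Lambda_G=\Lambda^{\op}\times_{\Ass^\otimes_{\act}}G^\otimes_{\act},\qquad\Lambda'_G=\Lambda_p^{\op}\times_{q,\Lambda^{\op}}\Lambda_G.$$
The projection $\Lambda_G\to\Lambda^{\op}$ is the left fibration classified by the cyclic space $[k]\mapsto G^{k+1}$. For $X=N^\cy(G)$, the classifying spaces of $\Lambda_G$ and $\Lambda'_G$ are therefore the spaces $B$ and $B'$ of \S\ref{sec:param}. The projection $q\colon\Lambda'_G\to\Lambda_G$ is the pullback of $q\colon B'\to B$ along the canonical functor $\lambda\colon\Lambda_G\to B$.

Construction (a), for the operad map $G^\otimes\to\Ass^\otimes$, lifts the edgewise subdivision to a functor $s\colon\Lambda'_G\to\Lambda_G$, which repeats a word $(g_0,\dots,g_k)$ $p$ times. On classifying spaces, $s$ is the Frobenius lift of $N^\cy(G)$ described in \cite[Lemma~IV.3.1]{ns}.

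Consider the functor
$$\cA^\natural\colon\Lambda_G\ra G^\otimes_{\act}\xto{\cA}\Sp^\otimes_{\act}\xto{\otimes}\Sp,\qquad(g_0,\dots,g_k)\longmapsto\cA_{g_0}\otimes\dots\otimes\cA_{g_k}.$$
Restrict (b) along
$$\Lambda'_G\ra\mathrm{Free}\times_{\mathrm{Fin}}G^\otimes_{\act}\xto{\cA}\mathrm{Free}\times_{\mathrm{Fin}}\Sp^\otimes_{\act}.$$
By the naturality of (a), the result is a $BC_p$-equivariant transformation from $q^*\cA^\natural$ to the Tate construction of $s^*\cA^\natural$. It thus descends to a transformation $\Delta\colon\cA^\natural\to(s^*\cA^\natural)^{tC_p}$ of functors on $\Lambda_G$.

\begin{defn}
Let $E(\cA)=\lambda_!\cA^\natural$. Its Frobenius $\varphi\colon E(\cA)\to\Psi^tE(\cA)$ is the adjoint of
$$\cA^\natural\xto{\Delta}(s^*\cA^\natural)^{tC_p}\ra(s^*\lambda^*E(\cA))^{tC_p}\simeq\lambda^*\Psi^tE(\cA),$$
where the second map is induced by the unit of $(\lambda_!,\lambda^*)$.
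\end{defn}

For the trivial group this is the definition of the cyclotomic spectrum $\THH$. The construction is natural, because $\Delta$ is always restricted from the single transformation (b). Explicitly, a homomorphism $u\colon H\to G$ and a map of $H$-graded ring spectra $\mathcal{B}\to u^*\cA$ induce a map of parametrized cyclotomic spectra
\begin{equation}\label{eq:functorial}
E(\mathcal{B})\ra N^\cy(u)^*E(\cA).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{canonical}(1)]
The total ring $\bar\cA$ is the operadic left Kan extension of $\cA$ along $G^\otimes\to\Ass^\otimes$ \cite[\S3.1.3]{ha}. It comes with a map $\cA\to u^*\bar\cA$, where $u\colon G\to1$. By \eqref{eq:functorial} and adjunction, we get a map of cyclotomic spectra $f_!E(\cA)\to\THH(\bar\cA)$.

Let $\mathrm{pr}\colon\Lambda_G\to\Lambda^{\op}$ be the projection. By transitivity of Kan extensions, the underlying $\T$-map is obtained by Kan extending $\mathrm{pr}_!\cA^\natural\to\bar\cA^\natural$ along $\Lambda^{\op}\to B\T$. Since $\mathrm{pr}$ is a left fibration, the value of this map at $[k]$ is
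$$\colim_{(g_0,\dots,g_k)\in G^{k+1}}\cA_{g_0}\otimes\dots\otimes\cA_{g_k}\ra\bar\cA^{\otimes(k+1)}.$$
This is an equivalence, since the tensor product preserves colimits in each variable.
\end{proof}

\section{The Fibers of $E(\cA)$ over $N^\cy(G)$}\label{sec:fibers}

There is a $\T$-equivalence from $X=N^\cy(G)$ to the free loop space of $BG$, under which $\psi$ traverses a loop $p$ times \cite[Prop.~IV.3.2]{ns}. Let $i_k\colon G^{k+1}\to X$ be the canonical map from the $k$-simplices. The map $i=i_0$ exhibits $X$ as the homotopy orbits of the conjugation action of $G$ on itself.

\begin{proof}[Proof of Theorem~\ref{canonical}(2)]
The pullback of $\Lambda_G$ along $X\to B$ is its pullback to the paracyclic category. The functor from $\Delta^{\op}$ to the opposite of the paracyclic category is cofinal \cite[Thm.~B.3]{ns}, and cofinal functors are stable under pullback along left fibrations \cite[\S4.1.2]{htt}. Hence, forgetting the circle action,
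$$E(\cA)\simeq\colim_{[k]\in\Delta^{\op}}i_{k!}\big(\cA\boxtimes\cA^{\boxtimes k}\big)$$
as functors on $X$, where $\boxtimes$ is the external tensor product.

For a graded $\cA$-bimodule $N$, let $E(N)$ be the same colimit with the first factor $\cA$ replaced by $N$. Restriction to the simplices $(g,1,\dots,1)$ gives a natural map
\begin{equation}\label{eq:fiber}
\THH(A;N_g)\ra E(N)(i(g)).
\end{equation}
We show that it is an equivalence for all $N$. Both sides preserve colimits in $N$. So we may assume that $N$ is free on a copy of the sphere spectrum in some degree $h$, that is,
$$N_g=\colim_{(x,y):\,xhy\simeq g}\cA_x\otimes\cA_y.$$
The source of \eqref{eq:fiber} is then $\colim_{xhy\simeq g}\cA_y\otimes_A\cA_x$.

The simplicial object defining $E(N)$ is the pushforward to $X$ of the two-sided bar construction $B(\cA,\cA,\cA)$ in spectra parametrized over varying spaces. Its base in degree $k$ consists of the tuples $(y,g_1,\dots,g_k,x)$. The extra degeneracy contracts this bar construction onto the parametrized spectrum $\cA$ over $G$, by way of the product $yg_1\cdots g_kx$. Thus $E(N)\simeq j_!\cA$, where $j\colon G\to X$ is $j(z)=i(hz)$. The inclusions of the $0$-simplices give a square
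$$\xymatrix{G\times G\ar[rr]^{(x,y)\mapsto xhy}\ar[d]_{(x,y)\mapsto yx}&&G\ar[d]^{i}\\ G\ar[rr]^{j}&&X.}$$
Its vertical maps are the quotient maps for the action $c\cdot(x,y)=(cx,yc^{-1})$ and for conjugation, and its top map is equivariant. So the square is a pullback. By base change, the target of \eqref{eq:fiber} is $\colim_{xhy\simeq g}\cA_{yx}$, and \eqref{eq:fiber} is induced by the products $\cA_y\otimes_A\cA_x\to\cA_{yx}$. These are equivalences because $\cA$ is strongly graded.
\end{proof}

For strongly graded $\cA$ we define $\TR^r(A;g)$ to be the fiber of $\TR^r(E(\cA))$ at $g$. In the case of a twisted group algebra, this is the iterated pullback with $r$ factors
$$\THH^g(A)\times_{\THH^{g^p}(A)^{tC_p}}\THH^{g^p}(A)^{hC_p}\times_{(\THH^{g^{p^2}}(A)^{tC_p})^{hC_p}}\THH^{g^{p^2}}(A)^{hC_{p^2}}\times\cdots,$$
formed with the Tate diagonals. This is how $p$-typical $\TR$ with coefficients is described in \cite{kmn}.

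By Theorem~\ref{canonical}(2), the map \eqref{eq:functorial} is an equivalence when $\mathcal{B}=u^*\cA$. Taking $u\colon\Z\to G$ shows that $\TR^r(A;g)$ depends only on $A$ and the automorphism $g$. Taking $u\colon G\to1$ shows that $E(\cA)\simeq f^*\THH(A)$ when the action is trivial, so that then $\TR^r(A;g)=\TR^r(A)$.

\begin{proof}[Proof of Theorems~\ref{canonical}(3), \ref{main} and \ref{fixed}]
Theorem~\ref{canonical}(3) follows from Theorem~\ref{canonical}(1), Corollary~\ref{tcparam} and Proposition~\ref{zigzag}. For the fixed points, note that the colimit of the diagram in Proposition~\ref{zigzag} is the cofiber of $V-\psi$ on the direct sums.

Now let $G$ be discrete and $\cA_g=Ag$, with $A$ connective. The fibers $\THH^g(A)$ are connective, so Theorem~\ref{canonical}(3) applies. A choice of representatives gives $X\simeq\coprod_{\langle g\rangle}BC_G(g)$, and $\psi$ is induced by $g\mapsto g^p$ and the inclusions $C_G(g)\subset C_G(g^p)$. The colimits $M^r$ and $U^r$ are therefore the direct sums displayed in the introduction.
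\end{proof}

\begin{rem}\label{rem:gamma}
The circle acts on $BC_G(g)$ by means of the central element $g$. The components of $B$ and $B'$ are thus the classifying spaces of the groups
$$\Gamma_g=(C_G(g)\times\mathbb{R})/\langle(g,-1)\rangle,\qquad\Gamma'_g=(C_G(g)\times\mathbb{R})/\langle(g^p,-p)\rangle.$$
So the circle orbits in Theorem~\ref{main} are
$$M_{h\T}=\bigoplus_{\langle g\rangle}\TR(A;g)_{h\Gamma_g},\qquad U_{h\T}=\bigoplus_{\langle g\rangle}\TR(A;g^p)_{h\Gamma'_g}.$$
If $A$ is commutative and smooth of dimension $d$ over a perfect field of characteristic $p$, and the action is trivial, the homotopy groups of the coefficients are the de Rham--Witt groups $W\Omega^0_A,\dots,W\Omega^d_A$ \cite{h}. Only finitely many coefficient groups then enter Theorem~\ref{main}, although $\THH(A)$ is unbounded above.
\end{rem}

\section{Special Cases and the Necessity of the Hypotheses}\label{sec:cases}

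We begin with a case in which the middle term of Theorem~\ref{main} vanishes.

\begin{lem}\label{vanish}
In Corollary~\ref{tcparam}, suppose that $X$ has finite type and that $\psi\colon X\to X$ is an equivalence. Then $V-\psi\colon U_{h\T}\to M_{h\T}$ is an equivalence.
\end{lem}

\begin{proof}
The spaces $B$ and $B'$ have finite type, so $V-\psi$ is the limit of the maps $VR-\psi\colon U^r_{h\T}\to M^r_{h\T}$. Here $\psi$ is an equivalence, and $\theta=\psi^{-1}V\colon U^{r-1}_{h\T}\to U^r_{h\T}$ commutes with $R$. Thus $(\theta R)^r\simeq\theta^rR^r$ factors through $U^0_{h\T}=0$. It follows that $VR-\psi=-\psi(1-\theta R)$ is an equivalence.
\end{proof}

For finite $G$, let $p^{e(g)}$ be the $p$-part of the order of $g$. Let $M_0\subset M$ be the sum of the terms with $e(g)=0$.

\begin{cor}\label{finite}
Let a finite group $G$ act on a connective ring spectrum $A$. After $p$-completion there is a fiber sequence
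$$\TC(A^\tau[G])\ra\Sigma Q\ra\cofib(1-F\colon M_0\to M_0),$$
where $Q$ is the cofiber of
$$V-\psi\colon\bigoplus_{\langle g\rangle,\ e(g)>0}\TR^{e(g)-1}(A;g^p)_{h\Gamma'_g}\ra\bigoplus_{\langle g\rangle,\ e(g)>0}\TR^{e(g)}(A;g)_{h\Gamma_g}.$$
If $G$ is a $p$-group, the last term of the sequence is $\Sigma\TC(A)_{hG}$.
\end{cor}

\begin{proof}
We have $e(g^p)=\max(e(g)-1,0)$. So $F$ preserves $M_0$ and is nilpotent on $M/M_0$, which identifies the last term. If $G$ is a $p$-group, then $M_0=\TR(A)_{hG}$.

Let $K$ be the parametrized spectrum whose fiber at $g$ is the fiber of the restriction $\TR(A;g)\to\TR^{e(g)}(A;g)$. To identify the middle term, we must show that $V-\psi\colon U(K)_{h\T}\to(f_!K)_{h\T}$ is an equivalence. Filter both sides by $e(g)$.

On the components with $e(g)=0$ we have $K=\TR$. There $\psi$ is an equivalence of spaces, because $g\mapsto g^p$ permutes these classes and $C_G(g)=C_G(g^p)$. Hence Lemma~\ref{vanish} applies. On each higher filtration quotient, $\psi$ is null. On these quotients $V\colon\Psi_hK\to K$ is an equivalence, since $V$ has cofiber $\THH^g(A)$ on both $\TR(A;g)$ and $\TR^{e(g)}(A;g)$.
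\end{proof}

For $G=C_p$ acting trivially, the terms of this sequence are those found in \cite[\S1.4]{hn}. The boundary map, which is left undetermined there, is given in our sequence by the transfer of Theorem~\ref{main}.

Corollary~\ref{finite} also computes $K$-theory. Suppose that $k$ is a perfect field of characteristic $p$, that $A$ is a $W(k)$-algebra which is finitely generated as a module, and that $G$ acts $W(k)$-linearly. Then the $p$-adic $K$-theory of $A^\tau[G]$ agrees with $\TC$ in non-negative degrees \cite{hm}.

The next result applies to $\Z$, to free groups, and to all torsion-free hyperbolic groups.

\begin{cor}\label{hyperbolic}
Let $G$ act on a connective ring spectrum $A$, and suppose that every nontrivial element of $G$ has infinite cyclic centralizer. After $p$-completion, $\TC(A^\tau[G])$ is equivalent to
$$\TC(A)_{hG}\ \oplus\ \bigoplus_{\langle c\rangle}\ \bigoplus_{m\geq1,\ p\nmid m}\fib\Big(\Sigma\TR(A;c^m)_{hC_m}\ra\colim_k\TR(A;c^{mp^k})_{h\Z}\Big).$$
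Here $\langle c\rangle$ runs through the classes of nontrivial elements that generate their centralizer $\Z$. The colimit is taken along $F$, and the map is induced by the transfer.
\end{cor}

\begin{proof}
The nontrivial conjugacy classes are those of the elements $c^{mp^k}$, each occurring once. So the sequence of Theorem~\ref{main} is a direct sum, with one summand for the identity class and one for each pair $(\langle c\rangle,m)$.

The identity component of $X$ consists of the constant loops. Its summand is therefore the colimit over $BG$ of the sequence for $\THH(A)$ over a point. By Lemma~\ref{vanish}, it contributes $\TC(A)_{hG}$.

Fix $(c,m)$, and write $M_k$ and $U_k$ for the summands indexed by $c^{mp^k}$. All these elements have the same centralizer, so $\psi\colon U_k\to M_{k+1}$ is an equivalence. Hence the composite
$$\bigoplus_{k\geq0}(U_k)_{h\T}\xto{V-\psi}\bigoplus_{k\geq0}(M_k)_{h\T}\ra\bigoplus_{k\geq1}(M_k)_{h\T}$$
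is triangular with invertible diagonal, and so it is an equivalence. The cofiber of $V-\psi$ is thus the term with $k=0$, which is $\TR(A;c^m)_{hC_m}$ because $\Gamma_{c^m}\cong\mathbb{R}\times C_m$. The cofiber of $1-F$ on $\bigoplus_kM_k$ is the mapping telescope.
\end{proof}

We finish by showing that Theorem~\ref{main} cannot be extended to all ring spectra, and that its completion cannot be omitted. Before completion, the second and third terms of that theorem commute with increasing unions of groups. The same holds for any formula built by finitely many cofibers from colimits, over $X$, $B$ or $B'$, of coefficient systems that are compatible with passage to subgroups. The following proposition therefore rules out all such formulas. Part (1) is close to the failure of surjectivity of assembly found in \cite[Thm.~1.5]{lrrv}.

\begin{prop}\label{sharp}
Let $G_n$ be the free group on $n$ generators and $G_\infty=\bigcup_nG_n$, acting trivially on the coefficients.
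\begin{itemize}
\item[(1)] The map $\colim_n\TC(\F_p[G_n];p)\to\TC(\F_p[G_\infty];p)$ is not an equivalence.
\item[(2)] The map $\colim_n\TC(KU[G_n])\to\TC(KU[G_\infty])$ is not a $p$-adic equivalence.
\end{itemize}
\end{prop}

\begin{proof}
In both cases the identity component of the free loop space splits off a summand, compatibly with the inclusions $G_n\subset G_\infty$. Let $G$ be any of these groups.

(1) The spectrum $\TC(\F_p[G];p)$ is $p$-complete. By Corollary~\ref{hyperbolic}, the summand in question is the $p$-completion of $\TC(\F_p;p)\otimes BG_+$. The homotopy of $\TC(\F_p;p)$ is $\Z_p$ in degrees $0$ and $-1$, and vanishes otherwise \cite{hm}. So $\pi_1$ of the summand is $H_1(G;\Z)^\wedge_p$. The union of the groups $\Z_p^n$ is a proper subgroup of $(\bigoplus_{\mathbb{N}}\Z)^\wedge_p$.

(2) The cofiber of $KU\to\THH(KU)$ is rational \cite{stonek}. Hence the $\T$-equivariant retraction $\THH(KU)\to KU$, with trivial action on the target, is a $p$-adic equivalence. So $\THH(KU[G])$ is $p$-adically equivalent to $KU\otimes N^\cy(G)_+$. The Tate construction of the latter is a module over the rational ring spectrum $KU^{tC_p}$, and so it vanishes modulo $p$. Therefore
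$$\TC(KU[G])/p\simeq\big(KU/p\otimes N^\cy(G)_+\big)^{h\T}.$$
The circle acts trivially on the summand $KU/p\otimes BG_+$, so $\pi_1$ of its homotopy fixed points is $\prod_{i\geq0}H_1(G;\F_p)$. The union of the groups $\prod_{i\geq0}\F_p^n$ is a proper subgroup of $\prod_{i\geq0}\bigoplus_{\mathbb{N}}\F_p$.
\end{proof}

\end{document}
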